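# A short proof of the number operator formula for multiparameter quons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meljanac, Perica and Svrtan proved that the number operators of the algebra $a_ia_j^\dagger-q_{ij}a_j^\dagger a_i=\delta_{ij}$ are quadratic series in iterated $q$-commutators, whose coefficients are entries of inverse Gram matrices. We give a short, self-contained proof of both forms of their theorem, including repeated indices. The key observation is that, once one particle is marked, the iterated commutators commute with right multiplication. The formula then follows from the definition of an inverse matrix.

## 1. Known results and what is new

For a single parameter $q$, Greenberg [1] gave the number operator at $q=0$. Zagier [2] conjectured its expansion in the monomial basis for general $q$, and Stanciu [3] proved a modified form of that conjecture. The multiparameter formula in terms of iterated commutators was conjectured by Meljanac and Perica [4] and proved by Meljanac, Perica and Svrtan [5, Theorem 1]. Theirs is the only earlier proof of this formula that I know.

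The proof in [5] computes two matrices and compares them. It differentiates the iterated commutators explicitly and obtains a recursion for a transition matrix (Propositions 2 and 3). It solves this recursion in a twisted group algebra of $S_n$ (Lemmas 1 and 2). It then relates the solution to the inverse Gram matrix through a multiparameter version of Zagier's factorization (Lemma 3).

**What is new here is the proof.** It computes neither matrix, and it uses no group algebra, factorization or recursion for coefficients. It consists of one short induction (Lemma 1), a few lines of linear algebra (Lemma 2), and the marking and unmarking of a letter. It uses no outside result and assumes only that the inverses in the statement exist.

Some of the devices are familiar elsewhere. Marking a letter is polarization, and adjoining one extra generator is used for quantum shuffles by Rosso [6]. Orthogonal decompositions by iterated $q$-commutators occur in Lusztig [7, §38.1]. The linear algebra in Lemma 2 is a form of the Schur complement identity.

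## 2. The theorem

Let $I$ be any set, and let $q_{ij}\in\mathbb C$ satisfy $q_{ji}=\overline{q_{ij}}$. For words $w,z$ put $q(w,z)=\prod_{r,s}q_{w_rz_s}$. Let $w^R$ be the reverse of $w$. If $w$ has length $n$ and $\pi\in S_n$, put $w.\pi=w_{\pi(1)}\cdots w_{\pi(n)}$.

**Fock space.** The space of finite-particle states is the free algebra $F=\mathbb C\langle x_i:i\in I\rangle$, with basis $x_w=x_{w_1}\cdots x_{w_n}$ and vacuum $1$. The generators act by
$$a_i^\dagger f=x_if,\qquad a_ix_w=\sum_{w=w'iw''}q(i,w')\,x_{w'w''}. \tag{1}$$
In particular,
$$a_i(x_wf)=(a_ix_w)f+q(i,w)\,x_w\,(a_if). \tag{2}$$
The number operator $N_k$ multiplies $x_w$ by the number of occurrences of $k$ in $w$.

The Fock form is conjugate-linear in its first argument, satisfies $\langle1,1\rangle=1$, and makes $a_i$ and $a_i^\dagger$ adjoint. By (1), its Gram matrix is
$$A(w,z)=\langle x_w,x_z\rangle=\sum_\sigma\ \prod_{r<s,\ \sigma(r)>\sigma(s)}q_{w_rw_s}, \tag{3}$$
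where $\sigma$ runs over the bijections of positions with $z_{\sigma(r)}=w_r$ for all $r$. Thus $A$ has one finite diagonal block for each class of rearrangements, and inverses are taken blockwise.

Exchanging $w$ and $z$ replaces each factor $q_{ij}$ in (3) by $q_{ji}$. So does reversing both words. Hence $A$ is Hermitian and $A(w^R,z^R)=A(z,w)$. On every invertible block it follows that
$$A^{-1}(w^R,z^R)=A^{-1}(z,w). \tag{4}$$

**Iterated commutators.** For letters $i,j$ and a nonempty word $w$, define
$$Y_i=a_i,\qquad Y_{wj}=Y_wa_j-q(j,w)\,a_jY_w. \tag{5}$$

**Expanded and reduced matrices.** Let $\mathbf i=i_1\cdots i_n$. The *expanded* matrix is the $n!\times n!$ Gram matrix obtained by treating the letters of $\mathbf i$ as distinct:
$$\hat A_{\mathbf i}(\pi,\rho)=\prod_{r<s,\ \rho^{-1}\pi(r)>\rho^{-1}\pi(s)}q_{i_{\pi(r)}i_{\pi(s)}}\qquad(\pi,\rho\in S_n).$$
Let $H=H_{\mathbf i}$ be the stabilizer of $\mathbf i$ in $S_1\times S_{n-1}$. The *reduced* matrix, indexed by $H\backslash S_n$, is
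$$\tilde A_{\mathbf i}(H\pi,H\rho)=\sum_{h\in H}\hat A_{\mathbf i}(\pi,h\rho).$$

**Theorem** ([5, Theorem 1]). *Fix $k\in I$. Suppose that $\hat A_{\mathbf i}$ is invertible for every word $\mathbf i$ beginning with $k$. Then so is $\tilde A_{\mathbf i}$, and on $F$ we have*
$$N_k=\sum_{n\ge1}\ \sum_{\mathbf i\in I^n,\ i_1=k}\ \sum_{\pi\in S_1\times S_{n-1}}\hat A_{\mathbf i}^{-1}(\mathrm{id},\pi)\;Y_{\mathbf i.\pi}^\dagger Y_{\mathbf i}, \tag{E}$$
$$N_k=\sum_{n\ge1}\ \sum_{\mathbf i\in I^n,\ i_1=k}\ \sum_{H\pi\in H\backslash(S_1\times S_{n-1})}\tilde A_{\mathbf i}^{-1}(H,H\pi)\;Y_{\mathbf i.\pi}^\dagger Y_{\mathbf i}. \tag{R}$$
*For (R), invertibility of the $\tilde A_{\mathbf i}$ suffices.*

These are formulas (46) and (47) of [5]. The term $n=1$ is $a_k^\dagger a_k$. It is displayed separately in [5], where the remaining sum must be read as running over words of length at least two.

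The sums are finite on each vector, because $Y_wx_z=0$ unless the letters of $w$ form a submultiset of those of $z$. The hypothesis holds under the standing assumption $|q_{ij}|<1$ of [5]. This is known [8, 9], and the Appendix reproves it for completeness.

## 3. Proof

### Step 1. Mark a letter

Adjoin a new letter $\star$ with the same parameters as $k$:
$$q_{\star j}=q_{kj},\qquad q_{j\star}=q_{jk},\qquad q_{\star\star}=q_{kk}.$$
Formulas (1)–(5) apply to the enlarged alphabet. We keep $F$ for the span of the words without $\star$, and write $M$ for the span of the words with exactly one $\star$. From now on $j\in I$, and $t,u,v$ are words over $I$, possibly empty.

Let $\mathbf i=ku$. Then $H$ is the stabilizer of ${\star}u$ in $S_n$, so the cosets $H\pi$ correspond to the rearrangements $({\star}u).\pi$. Substituting $\sigma=\rho^{-1}\pi$ in (3) gives
$$\sum_{\rho:\ ({\star}u).\rho=z}\hat A_{\mathbf i}(\pi,\rho)=A\big(({\star}u).\pi,\,z\big).$$
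So $\tilde A_{\mathbf i}$ is the block of $A$ containing ${\star}u$. The same equation says that $\hat A_{\mathbf i}P=P\tilde A_{\mathbf i}$, where $P(\rho,z)$ is $1$ if $({\star}u).\rho=z$ and $0$ otherwise.

The matrix $P$ is injective. Hence if $\hat A_{\mathbf i}$ is invertible, so is $\tilde A_{\mathbf i}$, and $\hat A_{\mathbf i}^{-1}P=P\tilde A_{\mathbf i}^{-1}$. The $(\mathrm{id},{\star}v)$ entry of this identity is
$$\sum_{\pi\in S_1\times S_{n-1}:\ \mathbf i.\pi=kv}\hat A_{\mathbf i}^{-1}(\mathrm{id},\pi)=A^{-1}({\star}u,{\star}v).$$
Therefore (E) and (R) both say that
$$N_k=\sum_{u,v}A^{-1}({\star}u,{\star}v)\;Y_{kv}^\dagger Y_{ku}. \tag{6}$$

We prove (6) assuming only that the $\tilde A_{\mathbf i}$ are invertible, that is, that the form is nondegenerate on $M$. It is then nondegenerate on $F$ too. Indeed, if $f\in F$ is orthogonal to $F$, then $\langle g,x_\star f\rangle=\langle a_\star g,f\rangle=0$ for all $g\in M$, so $f=0$.

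### Step 2. The commutators commute with right multiplication

The operator $Y_{\star u}$ maps $M$ to $F$.

**Lemma 1.** *For $g\in M$ and $f\in F$, we have $Y_{\star u}(gf)=(Y_{\star u}g)f$.*

*Proof.* For empty $u$ this follows from (2), since $a_\star f=0$. Assume the claim for $Y=Y_{\star u}$, and take $g=x_w$. If $x_z$ occurs in $Yg$, then ${\star}uz$ is a rearrangement of $w$, so $q(j,{\star}u)\,q(j,z)=q(j,w)$. By (2) and the induction hypothesis,
$$\begin{aligned}
Ya_j(gf)&=(Ya_jg)f+q(j,w)\,(Yg)(a_jf),\\
q(j,{\star}u)\,a_jY(gf)&=q(j,{\star}u)\,(a_jYg)f+q(j,w)\,(Yg)(a_jf).
\end{aligned}$$
Subtracting gives the claim for $Y_{\star uj}$. ∎

### Step 3. A resolution of the identity on $M$

Taking adjoints in (5), we see that $Y_{\star u}^\dagger$ is left multiplication by the element $y_u\in M$ given by
$$y_\emptyset=x_\star,\qquad y_{uj}=x_jy_u-q({\star}u,j)\,y_ux_j. \tag{7}$$
Let $M_0=\sum_jMx_j$ be the span of the words in $M$ that do not end in $\star$. We need three facts.

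* **(a)** $y_u\in x_{u^R\star}+M_0$. This follows from (7) by induction.
* **(b)** The products $y_uf$ with $f\in F$ span $M$. Indeed, their span contains $x_\star F$, and by (7) it is closed under left multiplication by each $x_j$.
* **(c)** $y_u\perp M_0$. Indeed, Lemma 1 gives $\langle y_u,gx_j\rangle=\langle1,(Y_{\star u}g)x_j\rangle=0$ for $g\in M$.

**Lemma 2.** *For every $g\in M$,*
$$g=\sum_{u,v}A^{-1}({\star}u,{\star}v)\;y_v\,(Y_{\star u}g). \tag{8}$$

*Proof.* For a word $z$ over $I$, we have $\langle x_z,Y_{\star u}y_t\rangle=\langle y_ux_z,y_t\rangle$. If $z$ is nonempty, this vanishes by (c). If $z$ is empty, it equals $\langle x_{u^R\star},y_t\rangle$ by (a) and (c). Since the form is nondegenerate on $F$,
$$Y_{\star u}y_t=\langle x_{u^R\star},y_t\rangle\cdot1. \tag{9}$$

Because $A$ is the Gram matrix, the coefficient of $x_{v^R\star}$ in $y_t$ is
$$\sum_wA^{-1}(v^R{\star},w)\,\langle x_w,y_t\rangle.$$
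By (a), this coefficient is $\delta_{vt}$. By (c), only words of the form $w=u^R{\star}$ contribute to the sum. Using (4) and (9), we obtain
$$\sum_uA^{-1}({\star}u,{\star}v)\;Y_{\star u}y_t=\delta_{vt}\cdot1. \tag{10}$$

Multiply (10) by $y_v$ on the left and by $f\in F$ on the right, and sum over $v$. By Lemma 1, the result is (8) for $g=y_tf$. These elements span $M$ by (b). ∎

### Step 4. Erase the mark

Let $D:F\to M$ mark one occurrence of $k$ in all possible ways:
$$Dx_w=\sum_{w=w'kw''}x_{w'\star w''}.$$
Let $E$ be the algebra homomorphism that sends $x_\star$ to $x_k$ and fixes each $x_j$. Then $ED=N_k$. Since $\star$ has the parameters of $k$, we also have $E(y_vf)=Y_{kv}^\dagger f$ for $f\in F$.

By (1), on $F$ we have
$$a_\star D=a_k,\qquad a_jD=Da_j.$$
In the second identity, both sides delete one $j$ and mark one $k$ at a different position, with the same weight. Induction on the length of $u$ in (5) now gives $Y_{\star u}D=Y_{ku}$.

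Put $g=Df$ in (8) and apply $E$:
$$N_kf=\sum_{u,v}A^{-1}({\star}u,{\star}v)\;E\big(y_v\,(Y_{ku}f)\big)=\sum_{u,v}A^{-1}({\star}u,{\star}v)\;Y_{kv}^\dagger Y_{ku}f.$$
This is (6), and the theorem is proved. ∎

## 4. Remarks

**Why the mark is needed.** For one oscillator, $Y_{kk}=(1-q)a^2$. The coefficient of $Y_{kk}^\dagger Y_{kk}$ is $A^{-1}({\star}k,{\star}k)=1/(1-q^2)$, whereas $A^{-1}(kk,kk)=1/(1+q)$. On the two-particle state, (6) gives the correct eigenvalue $(1+q)+(1-q)=2$.

**Uniqueness and the formal commutation relations.** Consider a normally ordered series $\sum_wp_w\,a_{w_1}\cdots a_{w_{|w|}}$, where each $p_w$ is a polynomial in the creation operators. Such a series is determined by its action on $F$. To see this, suppose it acts as zero, and let $n$ be the least length of a word with $p_w\neq0$. Applying the series to $x_z$ with $|z|=n$ gives $\sum_{|w|=n}A(w^R,z)\,p_w=0$. This contradicts nondegeneracy on $F$.

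Hence (6) is the unique normally ordered expansion of $N_k$. The relations $[N_k,a_l]=-\delta_{kl}a_k$ used in [5] hold on $F$, so they also hold coefficient by coefficient after normal ordering.

**Transition operators.** In Step 4, let $E$ send $x_\star$ to $x_l$ instead. Then $ED$ is the operator $N_{lk}$ determined by $N_{lk}1=0$ and $[N_{lk},a_j^\dagger]=\delta_{jk}a_l^\dagger$. The same computation shows that $N_{lk}$ is given by (6) with one change: in the factor $Y_{kv}^\dagger$, the innermost $a_k^\dagger$ becomes $a_l^\dagger$, while all scalars stay the same. Transition operators are postponed in [5]. For earlier formulas for them, see [10].

## Appendix. The inverses exist when all $|q_{ij}|<1$

This known fact [8, 9] is quoted as background in [5]. It also follows from Steps 2 and 3, which never use that $\star$ has the parameters of $k$.

Each $\hat A_{\mathbf i}$ is the Gram matrix of the arrangements of $n$ distinct letters, with parameters of modulus less than $1$. Call a vector *null* if it is orthogonal to every word. We show by induction on $n$ that a null combination $g=\sum_wg_wx_w$ of these arrangements is zero. This is clear for $n\le1$, so let $n\ge2$.

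Let any one of the $n$ letters play the role of $\star$, and let the others form $I$. By (b), we can write $g=\sum_ty_tf_t$, where $t$ has distinct letters and $f_t$ is a combination of arrangements of the remaining letters of $I$.

Let $v$ have distinct letters and length less than $n-1$. For such $v$ and $t$, the proofs of (9) and (10) need nondegeneracy only for arrangements of fewer than $n$ distinct letters. So (10) holds by induction, and Lemma 1 gives
$$f_v=\sum_uA^{-1}({\star}u,{\star}v)\,Y_{\star u}g.$$
Each $Y_{\star u}g$ is null by adjointness, hence zero by induction. Thus only words $t$ of length $n-1$ contribute to $g$, and their $f_t$ are scalars.

Put $w={\star}t$. By (7), the part of $y_t$ ending in $\star$ is $x_{w^R}$, and the part beginning with $\star$ is $(-1)^{n-1}\big(\prod_{r<s}q_{w_rw_s}\big)x_w$. Hence
$$g_w=(-1)^{n-1}\Big(\prod_{r<s}q_{w_rw_s}\Big)\,g_{w^R}.$$
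Since the choice of $\star$ was arbitrary, this holds for every arrangement $w$. Applying it twice gives $g_w=\big(\prod_{r<s}|q_{w_rw_s}|^2\big)g_w$, so $g=0$. ∎
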